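\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\S{\mathfrak{S}}
\def\D{\mathsf{D}}
\def\fix{\mathsf{fix}}
\def\st{\mathsf{st}}
\def\Ai{\operatorname{Ai}}
\def\Bi{\operatorname{Bi}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[$231$-avoiding derangements]{$231$-avoiding derangements, $k$-arrangements and a phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of $231$-avoiding derangements of length $n$ is asymptotic to $\Omega\,4^n n^{-13/14}\exp(-\kappa n^{1/7})$, with explicit constants $\Omega$ and $\kappa$. The problem of counting them goes back to Robertson, Saracino and Zeilberger. More generally, we find the asymptotics of the fixed point polynomial of $231$-avoiding permutations at every $q\ge0$; its value at $q=k$ counts $k$-arrangements. There is a phase transition exactly at $q=1$, which answers a question of Chelikavada and Panzo. As an application, we show that the $1$-arrangements whose derangement form avoids a pattern of length $3$ are counted by a P-recursive sequence if and only if the pattern is neither $231$ nor $312$.
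\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-arrangement} of $[n]:=\{1,\dots,n\}$, as defined by Blitvi\'c and Steingr\'imsson~\cite{bs}, consists of a \emph{base permutation} of $[n]$ and a coloring of its fixed points with $k$ colors. Thus $0$-arrangements are derangements. Fu, Han and Lin~\cite{fhl} enumerated the $1$-arrangements whose derangement form avoids $321$ or $132$, and listed the other four patterns of length $3$ as open. For $231$ and $312$ the obstacle is an older problem, that of counting $231$-avoiding derangements. Our main goal is to solve this problem asymptotically.

Let $\S_n(\sigma)$ be the set of permutations of $[n]$ avoiding the pattern $\sigma$, and let $\fix(\pi)$ be the number of fixed points of $\pi$. Put
$$
Z_n(q):=\sum_{\pi\in\S_n(231)}q^{\fix(\pi)}=\sum_{j\ge0}s_n^j\,q^j,\qquad d_n:=Z_n(0).
$$
Then $Z_n(k)$ counts the $k$-arrangements with a $231$-avoiding base permutation, and $Z_n(1)$ is the Catalan number $C_n$. The sequence $d_n$ begins $1,0,1,1,4,10,31,94,303$. Taking inverses shows that $312$ gives the same polynomials.

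Robertson, Saracino and Zeilberger~\cite{rsz} found the distribution of $\fix$ for the patterns $132$, $213$ and $321$, but not for $231$. Elizalde~\cite{eli} gave a summation formula for $123$ and a continued fraction for $231$. Miner and Pak~\cite{mp} showed that the mean of $\fix$ on $\S_n(231)$ has order $n^{1/4}$, and Hoffman, Rizzolo and Slivken~\cite{hrs} found the limit law of $n^{-1/4}\fix$. These results do not give the order of magnitude of $d_n$, and numerical evidence recorded in~\cite[A258041]{oeis} suggested that $C_n/(nd_n)$ converges. Chelikavada and Panzo~\cite{cp} gave each permutation the weight $q^{\fix}$ and found a phase transition at $q=3$ for $132$, $213$ and $321$. They asked whether $231$ also has one, noting that the continued fraction does not yield to singularity analysis. See~\cite[Sec.~4]{va} for a recent survey of pattern avoiding derangements.

To state our main result, set
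$$
\kappa:=7\Bigl(\frac{\pi}{16}\Bigr)^{1/7}\Bigl(\frac{\Gamma(7/6)}{\Gamma(2/3)}\Bigr)^{6/7}\approx4.012,
\qquad c_h:=2^{1-2h}C_{h-1}.
$$
For $0\le q<1$, let $a:=(1-q)/(2\sqrt\pi)$ and define
$$
\psi_0=0,\qquad\psi_1=1,\qquad\psi_{h+1}=\bigl(2+(1-q)c_h\bigr)\psi_h-\psi_{h-1}.
$$

\begin{theorem}\label{thm:main}
The limit
$$K(q):=\lim_{h\to\infty}a^{1/4}h^{-3/8}\exp(-4\sqrt a\,h^{1/4})\,\psi_h$$
exists, and is positive and continuous on $[0,1)$. Uniformly for $q$ in compact subsets of $[0,1)$,
\begin{equation}\label{eq:main}
Z_n(q)\sim\Omega(q)\,4^n\,n^{-13/14}\exp\bigl(-\kappa(1-q)^{4/7}n^{1/7}\bigr),
\end{equation}
where $\Omega(q):=(1-q)^{2/7}\sqrt{3\kappa/\pi}\,/\,(7K(q)^2)$. In particular,
$$d_n\sim\Omega(0)\,4^n\,n^{-13/14}e^{-\kappa n^{1/7}}.$$
\end{theorem}

So $C_n/(nd_n)$ tends to infinity. Its main term is a multiple of $n^{-11/7}e^{\kappa n^{1/7}}$, which has a very flat minimum near $n=1200$. This would account for the numerical guess.

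For $q>0$, let $X_{n,q}$ be the number of fixed points of a permutation drawn from $\S_n(231)$ with probability proportional to $q^{\fix}$.

\begin{corollary}\label{cor:laws}
For each fixed $j\ge0$ we have $s_n^j\sim d_n\,(\frac47\kappa n^{1/7})^j/j!$. For $0<q<1$, the variable $n^{-1/14}(X_{n,q}-m_qn^{1/7})$ converges in law to a centered Gaussian of variance $v_q$, where
$$
m_q=\frac{4\kappa q}{7(1-q)^{3/7}},\qquad v_q=\frac{4\kappa q(7-4q)}{49(1-q)^{10/7}}.
$$
\end{corollary}

The behavior for $q>1$ is quite different. Let
$$
e_0:=\sup\Bigl\{\int_0^\infty\bigl(x^{-3/2}F^2-F'^2\bigr)dx:\ F\in H^1_0(0,\infty),\ \int_0^\infty F^2dx=1\Bigr\}.
$$

\begin{theorem}\label{thm:super}
Let $q>1$. The series $\sum_nZ_n(q)z^n$ is meromorphic in $|z|<1/4$ and has infinitely many poles there. There are $\mu(q)>4$ and $\Omega(q)>0$ such that $Z_n(q)\sim\Omega(q)\mu(q)^n$, and $X_{n,q}$ is asymptotically normal with mean and variance of order $n$. Moreover $0<e_0<\infty$ and
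$$
\mu(q)=4+\Bigl(\frac{e_0}{4\pi^2}+o(1)\Bigr)(q-1)^4\qquad(q\downarrow1).
$$
\end{theorem}

Thus the uniform distribution is itself the critical point. The number of fixed points has order $n^{1/7}$, $n^{1/4}$ or $n$ according as $0<q<1$, $q=1$ or $q>1$.

We return to arrangements. The set $\D_n^1$ of \emph{derangement forms} of $1$-arrangements consists of the words obtained by shuffling a derangement of $[m]$, for some $0\le m\le n$, with $n-m$ copies of the letter $\bar1:=-1$. Let $\D_n^1(\sigma)$ be the set of its $\sigma$-avoiding words. A sequence is \emph{P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients, or equivalently if its generating function is D-finite.

\begin{theorem}\label{thm:prec}
For an integer $k\ge0$, the sequence $Z_n(k)$ is P-recursive if and only if $k=1$. For $\sigma\in\S_3$, the sequence $|\D_n^1(\sigma)|$ is P-recursive if and only if $\sigma\notin\{231,312\}$. For these two patterns, $|\D_n^1(\sigma)|=4^n\exp(-\Theta(n^{1/7}))$.
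\end{theorem}

We also give the generating function of $|\D_n^1(\sigma)|$ for three of the four open patterns. For the fourth, $123$, we prove D-finiteness without writing down a formula.

We read Elizalde's continued fraction as a discrete Schr\"odinger equation with a potential close to $ah^{-3/2}$. The stretched exponential comes from tunneling through this potential. The corresponding decay of the spectral weight of a Jacobi matrix was studied by Kreimer, Last and Simon~\cite{kls}, who obtain its logarithm up to a logarithmic error; see also~\cite{lu,ya}. We need the weight itself up to a factor $1+o(1)$. In addition, our potential depends on the spectral variable $z$ and grows exponentially once $|z|>1/4$. We overcome this by truncating at a height depending on $n$, and then compare with Airy functions by the classical method of Langer and Olver~\cite[Ch.~11]{ol}.

In Section~\ref{sec:int} we turn the continued fraction into an integral with a positive integrand. We estimate this integrand in Section~\ref{sec:airy} and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:laws}. Theorem~\ref{thm:super} is proved in Section~\ref{sec:super}. Section~\ref{sec:arr} treats the derangement form and proves Theorem~\ref{thm:prec}.

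\section{An integral formula for the fixed point polynomial}\label{sec:int}

Let $C(z):=\sum_nC_nz^n$. For $\tau\in\S_m(231)$, call the permutation $(m+1)\tau(1)\cdots\tau(m)$ the \emph{block} over $\tau$. The $231$-avoiding permutations are exactly the direct sums of blocks. Replacing each block by an up step, the path of $\tau$ and a down step gives the usual bijection with Dyck paths. The \emph{level} of a letter is the height reached by its up step.

Call $\pi(i)-i$ the \emph{displacement} of the letter $\pi(i)$. For $h\ge0$, let $G_h(z)$ be the generating function of $231$-avoiding permutations, with weight $q$ for each letter of displacement $h$. Thus $G_0=\sum_nZ_n(q)z^n$.

Direct sums preserve displacements. In the block over $\tau\in\S_m(231)$, the first letter has displacement $m$, and each letter of $\tau$ has its displacement lowered by one. If $m=h$, then $\tau$ has no letter of displacement $h+1$. This gives Elizalde's continued fraction~\cite[Thm.~3.7]{eli}:
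\begin{equation}\label{eq:cf}
G_h=\frac1{1-zG_{h+1}+(1-q)C_hz^{h+1}}.
\end{equation}

For $h\le M$, define $G_h^{[M]}$ in the same way, but give the weight $q$ only to letters of level at most $M-h$. These series satisfy~\eqref{eq:cf} for $h<M$, and $G_M^{[M]}=C(z)$. A permutation whose path has height at most $M$ contributes equally to $G_0$ and $G_0^{[M]}$. Hoeffding's maximal inequality for a simple random walk of $2n$ steps therefore gives
\begin{equation}\label{eq:trunc}
\bigl|Z_n(q)-[z^n]G_0^{[M]}\bigr|\le4^ne^{-M^2/(4n)}\qquad(0\le q\le1).
\end{equation}

In terms of $g_h=\sqrt z\,G_h$, equation~\eqref{eq:cf} reads $1/g_h+g_{h+1}=\beta_{h+1}$, where
$$
\beta_h:=z^{-1/2}+(1-q)c_h(4z)^{h-1/2}.
$$
It is linearized by $g_h=u_{h+1}/u_h$, which gives
\begin{equation}\label{eq:rec}
u_{h+1}+u_{h-1}=\beta_hu_h\qquad(h\ge1).
\end{equation}
We will use the elementary facts
\begin{equation}\label{eq:ch}
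c_h=\frac{h^{-3/2}}{2\sqrt\pi}\bigl(1+O(1/h)\bigr),\qquad(2h-1)c_h=2^{1-2h}\binom{2h-1}{h}\le\frac12 .
\end{equation}

For $E\ge0$, let $p_h=p_h(E)$ be the solution of~\eqref{eq:rec} at $z=e^E/4$ with $p_0=0$ and $p_1=1$. Note that $p_h(0)=\psi_h$. Define $\theta\in[0,\pi/2)$ by $\cos\theta=e^{-E/2}$.

\begin{lemma}\label{lem:int}
Let $M=\lceil n^{2/3}\rceil$, $\eta=n^{-3/4}$ and
$$
W(E):=\frac{\sin\theta}{|p_{M+1}-e^{i\theta}p_M|^2}.
$$
Uniformly for $0\le q\le1$,
$$
4^{-n}Z_n(q)=\frac2\pi\int_0^\eta e^{-(n+1/2)E}\,W(E)\,dE+O\bigl(ne^{-n^{1/4}}\bigr).
$$
\end{lemma}

\begin{proof}
By~\eqref{eq:trunc} we may replace $G_0$ by $G_0^{[M]}$, which is a rational function of $z$ and $C(z)$. We apply Cauchy's formula on the disk $|z|\le e^\eta/4$, slit along $[1/4,e^\eta/4]$. By conjugation symmetry it is enough to consider $z=e^{E+i\phi}/4$ with $E\le\eta$ and $0\le\phi\le\pi$.

The function $y=\sqrt z\,C(z)$ satisfies $|y|\le1$ and $y+1/y=z^{-1/2}$. Hence $\Im y>0$ for $\phi>0$, and $y=e^{i\theta}$ on the upper side of the slit. Let $u$ solve~\eqref{eq:rec} with $u_M=1$ and $u_{M+1}=y$, so that $\sqrt z\,G_0^{[M]}=u_1/u_0$. Multiply~\eqref{eq:rec} by $\bar u_h$, take imaginary parts and sum:
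\begin{equation}\label{eq:flux}
\Im(u_1\bar u_0)=\Im y-\sum_{h=1}^M(\Im\beta_h)|u_h|^2 .
\end{equation}
We have $|\sin((2h-1)\phi/2)|\le(2h-1)\sin(\phi/2)$ and $M\eta\to0$. So~\eqref{eq:ch} gives, for large $n$ and all $h\le M$,
$$
-\Im\beta_h\ge\bigl(2e^{-\eta/2}-\tfrac12e^{M\eta}\bigr)\sin(\phi/2)\ge\sin(\phi/2).
$$
Consequently
\begin{equation}\label{eq:herg}
|u_0u_1|\ge\Im y+|u_1|^2\sin(\phi/2).
\end{equation}
Thus $u_0\ne0$ if $\phi>0$ or $E>0$. If $\phi=0$ and $E\le0$, then $\beta_h\ge2$ and $0<y\le1$, so $u_0\ge u_1\ge\dots\ge1$. Hence $G_0^{[M]}$ is analytic in the slit disk and has continuous boundary values.

Consider the circle $E=\eta$, and write $y=re^{i\omega}$. Then $r\ge1/3$ and
$$4e^{-\eta}=(r+1/r)^2-4\sin^2\omega\ge4-4\sin^2\omega,$$
so $\Im y\ge\sqrt\eta/4$. Also $|\beta_h|\le3$, so $|u_1|\le4^M$. By~\eqref{eq:herg},
$$
|u_1/u_0|\le\min\bigl(1/\sin(\phi/2),\ |u_1|^2/\Im y\bigr)\le\min\bigl(\pi/\phi,\ e^{O(M)}\bigr).
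$$
The integral of this bound over $\phi$ is $O(M)$, so the circle contributes $O(4^nMe^{-n\eta})$.

The slit contributes
$$\frac{4^n}\pi\int_0^\eta e^{-nE}\,\Im G_0^{[M]}(e^E/4+i0)\,dE.$$
There all $\beta_h$ are real, and~\eqref{eq:flux} gives $\Im G_0^{[M]}=2e^{-E/2}\sin\theta/|u_0|^2$. Finally, $u_hp_{h+1}-u_{h+1}p_h$ does not depend on $h$. Comparing $h=0$ with $h=M$ gives $u_0=p_{M+1}-e^{i\theta}p_M$.
\end{proof}

\section{Asymptotics for $q<1$}\label{sec:airy}

Fix $q_0<1$. In this section $0\le q\le q_0$, all estimates and limits are uniform in $q$, and $f\ll g$ means $|f|\le cg$ with $c$ depending only on $q_0$. Put
$$
P(x):=ax^{-3/2}-E,\qquad\varepsilon(x):=x^{-2}+Ex^{-1/2},
$$
$$
s(x):=\int_0^x\sqrt{\max(P(t),0)}\,dt.
$$
Write $\Delta^2f_h:=f_{h+1}-2f_h+f_{h-1}$. By~\eqref{eq:rec} and~\eqref{eq:ch}, as long as $hE\le1$,
\begin{equation}\label{eq:Q}
\Delta^2p_h=Q_hp_h,\qquad Q_h:=\beta_h-2=P(h)+O(\varepsilon(h)).
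\end{equation}

\subsection{Two comparison functions}
For $E=0$ we have $s=4\sqrt a\,x^{1/4}$, and we define
$$
U:=P^{-1/4}e^{s},\qquad V:=\tfrac12P^{-1/4}e^{-s},\qquad m:=P^{-1/4}.
$$
For $0<E\le1$, let $H:=(a/E)^{2/3}$ be the zero of $P$, and let $\Lambda:=H\sqrt E=a^{2/3}E^{-1/6}$. Then
\begin{equation}\label{eq:S}
S:=s(H)=I\Lambda,\qquad I:=\int_0^1\sqrt{t^{-3/2}-1}\,dt=\frac{3\sqrt\pi\,\Gamma(7/6)}{\Gamma(2/3)}.
\end{equation}
Define $\zeta$ on $(0,\infty)$ by
$$
\tfrac23|\zeta(t)|^{3/2}=\Bigl|\int_t^1|v^{-3/2}-1|^{1/2}dv\Bigr|,
$$
where $\zeta(t)$ has the sign of $1-t$. Put $\xi(x):=\Lambda^{2/3}\zeta(x/H)$. Then $\xi\xi'^2=P$ and $\frac23\max(\xi,0)^{3/2}=S-s$. Define
$$
U:=2\sqrt\pi\,e^{S}|\xi'|^{-1/2}\Ai(\xi),\qquad V:=\tfrac12\sqrt\pi\,e^{-S}|\xi'|^{-1/2}\Bi(\xi),
$$
$$
m:=|\xi'|^{-1/2}(1+|\xi|)^{-1/4}.
$$

We recall the standard properties of the Airy functions~\cite[Ch.~11, \S1]{ol}. They solve $f''=rf$, with $\Ai\Bi'-\Ai'\Bi=1/\pi$. As $r\to+\infty$, with $\chi=\frac23r^{3/2}$,
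\begin{gather*}
\Ai(r)\sim\frac{e^{-\chi}}{2\sqrt\pi\,r^{1/4}},\qquad\Bi(r)\sim\frac{e^{\chi}}{\sqrt\pi\,r^{1/4}},\\
\Ai(-r)=\frac{\cos(\chi-\pi/4)+o(1)}{\sqrt\pi\,r^{1/4}},\qquad
\Ai'(-r)=\frac{r^{1/4}}{\sqrt\pi}\bigl(\sin(\chi-\pi/4)+o(1)\bigr).
\end{gather*}
Also $\Bi(-r)=O(r^{-1/4})$ and $\Bi'(-r)=O(r^{1/4})$.

\begin{lemma}\label{lem:UV}
For $x\ge1$ and $0\le E\le1$ the following hold.
\begin{itemize}
\item[(a)] $U$ and $V$ solve an equation $w''=Rw$ with $R=P+O(x^{-2})$, and $U'V-UV'=1$.
\item[(b)] $U\ll me^{s}$ and $V\ll me^{-s}$, where $m^2\le|P|^{-1/2}$ and $m^2\ll x$. The functions $\log m$ and $s$ are uniformly Lipschitz.
\item[(c)] For fixed $x$, as $E\to0$, the values $U(x)$, $V(x)$ and $s(x)$ tend to their values at $E=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $E=0$ this is a direct computation, with $R=P-\frac{15}{64}x^{-2}$. Let $E>0$.

Since $t^{-3/2}-1$ has a simple zero at $1$, the function $\zeta$ is analytic on $(0,\infty)$ and $\zeta'<0$. Expanding the defining integral shows that $\zeta'=t^{-3/4}f_1(t^{1/4})$ near $0$ and $\zeta'=t^{-1/3}f_2(t^{-1/2})$ near $\infty$, where $f_1,f_2$ are analytic and nonzero at $0$. Hence
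\begin{equation}\label{eq:xi}
\xi''/\xi'\ll x^{-1},\qquad\xi'''/\xi'\ll x^{-2},\qquad\xi'\ll\Lambda^{-1/3}\bigl(\sqrt E+x^{-3/4}\bigr)\ll1 .
\end{equation}
Differentiating twice gives $R=P+|\xi'|^{1/2}(|\xi'|^{-1/2})''$. Together with~\eqref{eq:xi} and the Airy Wronskian, this proves (a).

The bounds on $U$ and $V$, and part (c), follow from the Airy asymptotics and $\xi\xi'^2=P$. The latter identity also gives $m^2\le|P|^{-1/2}$. Outside $[H/2,2H]$ we have $|P|\gg x^{-3/2}$, so $m^2\ll x^{3/4}$. Inside that interval, $m^2\le|\xi'|^{-1}\ll H\Lambda^{-2/3}\ll x$. The Lipschitz bounds follow from~\eqref{eq:xi} and $0\le s'\le\sqrt a$.
\end{proof}

\subsection{Variation of constants}
Define
$$
\alpha_h:=p_{h+1}V(h)-p_hV(h+1),\qquad\gamma_h:=p_hU(h+1)-p_{h+1}U(h),
$$
$$
\omega_h:=U(h+1)V(h)-U(h)V(h+1),\qquad N_h:=|\alpha_h|+e^{-2s(h)}|\gamma_h|.
$$
Then
\begin{equation}\label{eq:voc}
\omega_hp_j=\alpha_hU(j)+\gamma_hV(j)\qquad(j=h,\,h+1).
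\end{equation}
The function $x\mapsto U(x)V(h)-U(h)V(x)$ solves $w''=Rw$ with value $0$ and slope $1$ at $h$. Therefore $\omega_h=1+O(h^{-3/2}+E)$. Fix $L_0\ge2$ and $0<E_0\le1$ so that $\omega_h\ge1/2$ for $h\ge L_0$ and $E\le E_0$.

\begin{lemma}\label{lem:voc}
Let $L_0\le L\le h\le M$, where $M$ is any integer with $EM\le1$, and let $0\le E\le E_0$. Put $\delta:=L^{-1/4}+E^{1/6}+(EM)^{1/2}$. Then
$$
N_h\ll N_L,\qquad\alpha_h-\alpha_L\ll\delta N_L,\qquad e^{-2s(h)}\gamma_h\ll\bigl(e^{2s(L)-2s(h)}+\delta\bigr)N_L .
$$
\end{lemma}

\begin{proof}
Let $w\in\{U,V\}$ and $L<h\le M$. By Taylor's formula,
$$
\Delta^2w(h)=\int_{-1}^1(1-|t|)\,R(h+t)\,w(h+t)\,dt .
$$
Here $R(h+t)=Q_h+O(\varepsilon(h))$. By symmetry of the kernel,
$$\int_{-1}^1(1-|t|)w(h+t)\,dt=w(h)+O(\sup|w''|),$$
with the supremum taken over $[h-1,h+1]$. Both $Q_h$ and $R$ are $O(h^{-3/2}+E)$ there, and $(h^{-3/2}+E)^2\ll\varepsilon(h)$. Thus
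$$
\Delta^2w(h)-Q_hw(h)\ll\varepsilon(h)\sup|w| .
$$
By~\eqref{eq:Q},
\begin{align*}
\alpha_h-\alpha_{h-1}&=-p_h\bigl(\Delta^2V(h)-Q_hV(h)\bigr),\\
\gamma_h-\gamma_{h-1}&=p_h\bigl(\Delta^2U(h)-Q_hU(h)\bigr).
\end{align*}
Equation~\eqref{eq:voc} at index $h-1$ gives $p_h\ll m(h)e^{s(h)}N_{h-1}$. Using Lemma~\ref{lem:UV}(b), we obtain
\begin{equation}\label{eq:step}
|\alpha_h-\alpha_{h-1}|+e^{-2s(h)}|\gamma_h-\gamma_{h-1}|\ll\varepsilon(h)m(h)^2N_{h-1}.
\end{equation}

We claim that
$$
\sum_{L<h\le M}\varepsilon(h)m(h)^2\ll\int_L^M\varepsilon\,|P|^{-1/2}dx\ll\delta .
$$
The first inequality is Lemma~\ref{lem:UV}(b). For the second, split the range into three parts; when $E=0$ only the first is present.
\begin{itemize}
\item For $x\le H/2$ we have $|P|^{-1/2}\ll x^{3/4}$. This part contributes $O(L^{-1/4}+E^{1/6})$, since $EH^{5/4}\ll E^{1/6}$.
\item On $[H/2,2H]$ we have $\varepsilon\ll H^{-2}$ and $\int|P|^{-1/2}\ll H^{7/4}$. This part contributes $O(H^{-1/4})=O(E^{1/6})$.
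\item For $x\ge2H$ we have $\varepsilon\ll Ex^{-1/2}$ and $|P|\gg E$. This part contributes $O((EM)^{1/2})$.
\end{itemize}

Since $s$ is nondecreasing, \eqref{eq:step} gives $N_h\le(1+O(\varepsilon(h)m(h)^2))N_{h-1}$. As $\delta\le3$, it follows that $N_h\ll N_L$. Summing~\eqref{eq:step} now gives the other two bounds.
\end{proof}

\begin{lemma}\label{lem:K}
For $E=0$, the sequence $N_h$ is bounded and $\alpha_h\to K(q)$. In particular the limit defining $K(q)$ exists. It is continuous and positive.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:voc} with $E=0$ and $M$ arbitrary. It shows that $N_h$ is bounded and that $\alpha_h$ converges uniformly to a continuous function $K$, with $K-\alpha_L\ll L^{-1/4}N_L$. Letting $h\to\infty$ and then $L\to\infty$ also gives $e^{-2s(h)}\gamma_h\to0$. By~\eqref{eq:voc}, $\psi_h/U(h)\to K$, which is the limit in Theorem~\ref{thm:main}.

Since $Q_h>0$, the sequence $\psi_h$ is increasing. For large $L$, the differences $V(L)-V(L+1)$ and $U(L+1)-U(L)$ are positive, of exact order $L^{-3/4}V(L)$ and $L^{-3/4}U(L)$ respectively. Now
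\begin{align*}
\alpha_L&=\psi_L\bigl(V(L)-V(L+1)\bigr)+(\psi_{L+1}-\psi_L)V(L),\\
\gamma_L&=\psi_L\bigl(U(L+1)-U(L)\bigr)-(\psi_{L+1}-\psi_L)U(L),
\end{align*}
and $e^{-2s}U=2V$. Hence $\alpha_L>0$ and $N_L\ll\alpha_L$. So $K=\alpha_L(1+O(L^{-1/4}))$, which is positive for large $L$.
\end{proof}

\subsection{The integrand and the saddle point}
From now on $M$, $\eta$ and $W$ are as in Lemma~\ref{lem:int}.

\begin{proposition}\label{prop:W}
As $n\to\infty$, uniformly for $n^{-9/10}\le E\le\eta$,
$$
W(E)\sim\frac{e^{-2S}}{4K^2}.
$$
For $0<E\le n^{-9/10}$ we have $W(E)\ll nE^{-1/2}\exp(-cn^{3/20})$, with a constant $c>0$.
\end{proposition}

\begin{proof}
For fixed $L$, Lemma~\ref{lem:UV}(c) shows that $\alpha_L$, $N_L$ and $s(L)$ tend to their values at $E=0$ as $E\to0$. For $0<E\le\eta$ we have $EM\to0$ and $s(M)\gg\min(M,H)^{1/4}\to\infty$. Apply Lemmas~\ref{lem:voc} and~\ref{lem:K}, letting first $n\to\infty$ and then $L\to\infty$. Uniformly in $0<E\le\eta$, we obtain
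\begin{equation}\label{eq:end}
\alpha_M=K+o(1),\qquad\gamma_M=o\bigl(e^{2s(M)}\bigr).
\end{equation}

Suppose first that $E\le n^{-9/10}$. Then $H\gg n^{3/5}$, so $s(M)\gg n^{3/20}$. By~\eqref{eq:end}, the definition of $\alpha_M$ and Lemma~\ref{lem:UV}(b),
$$\max(|p_M|,|p_{M+1}|)\gg M^{-1/2}e^{s(M)}.$$
On the other hand,
$$|p_{M+1}-e^{i\theta}p_M|\ge\sin\theta\,\max(|p_M|,|p_{M+1}|),$$
and $\sin\theta\sim\sqrt E$. This proves the second assertion.

Now let $E\ge n^{-9/10}$. Then $H=o(M)$ and $M\sqrt E\to\infty$. Hence $s(M)=S$, $P(M)\sim-E$ and $\xi(M)\to-\infty$. Put $w:=\alpha_MU+\gamma_MV$ and $\chi:=\frac23|\xi(M)|^{3/2}-\pi/4$. The Airy asymptotics and~\eqref{eq:end} give
\begin{align*}
w(M)&=2Ke^SE^{-1/4}\bigl(\cos\chi+o(1)\bigr),\\
w'(M)&=-2Ke^SE^{1/4}\bigl(\sin\chi+o(1)\bigr).
\end{align*}
In the second line the derivative of $|\xi'|^{-1/2}$ is negligible, because $\xi''/\xi'\ll1/M=o(\sqrt E)$.

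On $[M,M+1]$ we have $w''=Rw\ll e^SE^{3/4}$. Also $e^{i\theta}=1+i\sqrt E+O(E)$. By~\eqref{eq:voc},
$$
\omega_M\bigl(p_{M+1}-e^{i\theta}p_M\bigr)=w'(M)-i\sqrt E\,w(M)+O\bigl(e^SE^{3/4}\bigr).
$$
Since $\omega_M\to1$, we conclude that $|p_{M+1}-e^{i\theta}p_M|^2\sim4K^2e^{2S}\sqrt E$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
The statements about $K$ are in Lemma~\ref{lem:K}. By~\eqref{eq:S}, $2S=bE^{-1/6}$ with $b:=2Ia^{2/3}$. Lemma~\ref{lem:int} and Proposition~\ref{prop:W} give, for some $c>0$,
$$
4^{-n}Z_n(q)=\frac{1+o(1)}{2\pi K^2}\int_{n^{-9/10}}^{n^{-3/4}}e^{-nE-bE^{-1/6}}dE+O\bigl(e^{-cn^{3/20}}\bigr).
$$
Put $E_*:=(b/6n)^{6/7}$ and $\kappa_q:=\kappa(1-q)^{4/7}$, so that $7nE_*=\kappa_qn^{1/7}$. The substitution $E=E_*v$ turns the exponent into $-nE_*(v+6v^{-1/6})$, and the range of $v$ exhausts $(0,\infty)$.

The convex function $v+6v^{-1/6}$ has its minimum $7$ at $v=1$, where its second derivative is $7/6$. By Laplace's method, the integral is asymptotic to
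$$
\sqrt{\frac{12\pi E_*}{7n}}\,e^{-7nE_*}=\frac27\sqrt{3\pi\kappa_q}\;n^{-13/14}e^{-\kappa_qn^{1/7}} .
$$
The error term is negligible because $3/20>1/7$. This proves~\eqref{eq:main}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:laws}]
By uniformity in~\eqref{eq:main} and continuity of $\Omega$,
$$Z_n(tn^{-1/7})/d_n\to e^{4\kappa t/7}\qquad(t\ge0).$$
These polynomials in $t$ have nonnegative coefficients, so they are locally uniformly bounded on $\mathbb C$. By Vitali's theorem their coefficients converge, which is the first claim.

Next let $f(\tau):=-\kappa(1-qe^\tau)^{4/7}$, so that $f'(0)=m_q$ and $f''(0)=v_q$. For fixed real $t$ and $\tau=tn^{-1/14}$,
$$
\mathbb E\,e^{\tau X_{n,q}}=\frac{Z_n(qe^\tau)}{Z_n(q)}\sim e^{n^{1/7}(f(\tau)-f(0))}\sim\exp\bigl(m_qtn^{1/14}+v_qt^2/2\bigr).
$$
Convergence of moment generating functions gives the second claim.
\end{proof}

\section{Poles and growth rate for $q>1$}\label{sec:super}

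Let $q>1$ and $r<1/4$. Choose $h_r$ such that $(q-1)C_hr^{h+1}\le\frac12-2r$ for all $h\ge h_r$. Starting from $C(r)\le2$, downward induction in~\eqref{eq:cf} gives $G_h^{[M]}(r)\le2$ for $h_r\le h\le M$. Letting $M\to\infty$, we get $G_h(r)\le2$ for $h\ge h_r$. By~\eqref{eq:cf}, every $G_h$ is therefore meromorphic in $|z|<1/4$.

For $0<z\le r$, define a solution $u$ of~\eqref{eq:rec} by $u_{h_r}=1$ and $u_{h+1}=\sqrt z\,G_h(z)u_h$ for $h\ge h_r$, extended downward by the recurrence. Each $u_h$ is continuous in $z$. For $h\ge h_r$ the sequence is positive and decays geometrically. Changing $r$ only multiplies $u$ by a positive factor. No two consecutive terms vanish, so the poles of $G_0=u_1/(\sqrt z\,u_0)$ in $(0,1/4)$ are exactly the zeros of $u_0$.

For real $f\in\ell^2$ with $f_0=0$, put
$$
\mathcal E_z(f):=\sum_{h\ge1}\bigl(\beta_hf_h^2-2f_hf_{h+1}\bigr)=\sum_{h\ge0}(f_{h+1}-f_h)^2+\sum_{h\ge1}(\beta_h-2)f_h^2 .
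$$
We use a classical principle of Sturm theory.

\begin{lemma}\label{lem:sturm}
Let $0\le i<j$. If a solution $u$ of~\eqref{eq:rec} is nonnegative on $[i,j]$ and positive on $(i,j)$, then $\mathcal E_z(f)\ge0$ for every $f$ supported in $(i,j)$.
\end{lemma}

\begin{proof}
Write $\beta_h=(u_{h-1}+u_{h+1})/u_h$ and use
$$2f_hf_{h+1}\le\frac{u_{h+1}}{u_h}f_h^2+\frac{u_h}{u_{h+1}}f_{h+1}^2\qquad(i<h<j-1).\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:super}]
\emph{Step 1: the poles.} For $f_h=\max(0,N-|h-2N|)$, equation~\eqref{eq:ch} gives $\mathcal E_{1/4}(f)\le2N-cN^{3/2}$ with $c>0$. This is negative for large $N$. By Lemma~\ref{lem:sturm}, for each large $N$ and all $z$ close enough to $1/4$, the sequence $u$ does not keep a strict sign on $[N,3N]$.

If $u_h=0$ with $h\ge1$, then $u_{h-1}$ and $u_{h+1}$ have opposite signs. It follows that the number of sign changes of $(u_h)_{h\ge0}$ tends to infinity as $z\uparrow1/4$. It also follows that this number is locally constant wherever $u_0\ne0$. So $u_0$ has infinitely many zeros.

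\emph{Step 2: the dominant pole.} Let $\rho<1/4$ be the radius of convergence of $G_0$. By Pringsheim's theorem it is a pole. Write $G_0=1/(1-B)$, where
$$B(z,q)=z(G_1+q-1)=qz+z^2+\cdots$$
counts blocks by length and fixed points. On $[0,\rho)$ we have $B<1$. Being meromorphic, $B$ is therefore analytic at $\rho$, with $B(\rho,q)=1$. By Pringsheim's theorem its radius of convergence exceeds $\rho$.

Since $B(z,tq)\le B(tz,q)$ for $t\ge1$, the series $B$ is analytic in both variables near $\{|z|\le\rho\}\times\{q\}$. It is aperiodic, so $\rho$ is a simple pole of $G_0$ and the only one with $|z|\le\rho$. This gives $Z_n(q)\sim\Omega(q)\mu(q)^n$ with $\mu(q)=1/\rho$.

We now apply the limit theorem for meromorphic generating functions~\cite[Thm.~IX.9]{fs}. Draw a block $\pi$ with probability $\rho^{|\pi|}q^{\fix(\pi)}$. Implicit differentiation of $B=1$ shows that the constants in the mean and the variance are
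$$\nu=\frac{\mathbb E\,\fix(\pi)}{\mathbb E|\pi|}\qquad\text{and}\qquad\frac{\mathbb E(\fix(\pi)-\nu|\pi|)^2}{\mathbb E|\pi|}.$$
Both are positive, as the blocks $1$ and $21$ show. Hence $X_{n,q}$ is asymptotically normal with mean and variance of order $n$.

\emph{Step 3: the limit $q\downarrow1$.} H\"older's and Hardy's inequalities give
$$\int x^{-3/2}F^2\le\Bigl(4\int F'^2\Bigr)^{3/4}\Bigl(\int F^2\Bigr)^{1/4}.$$
So $e_0<\infty$, and $C_c^\infty(0,\infty)$ gives the same supremum. Dilating any test function shows that $e_0>0$. Dilation also gives, for $A_1,A_2>0$,
\begin{equation}\label{eq:scale}
A_1\int x^{-3/2}F^2-A_2\int F'^2\le e_0A_1^4A_2^{-3}\int F^2 .
\end{equation}

The series $G_1$ converges at $\rho$. So do all later $G_h$, since $zG_{h+1}\le G_h$ coefficientwise. At $z=\rho$ we therefore have $u_0=0$ and $u_h>0$ for $h\ge1$. Hence $\mathcal E_\rho(u)=0$, while $\mathcal E_\rho\ge0$ on $\ell^2$ by Lemma~\ref{lem:sturm} and continuity. With $\lambda:=\rho^{-1/2}-2$, this says that
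\begin{equation}\label{eq:ray}
\lambda=\max_f\frac{(q-1)\sum c_h(4\rho)^{h-1/2}f_h^2-\sum(f_{h+1}-f_h)^2}{\sum f_h^2}.
\end{equation}

Put $a:=(q-1)/(2\sqrt\pi)$ and fix $\delta>0$. The piecewise linear interpolant $F$ of $f$ satisfies $\int F'^2=\sum(f_{h+1}-f_h)^2$ and $\int F^2\le\sum f_h^2$. Moreover
$$
2\sqrt\pi\sum c_hf_h^2\le(1+\delta)^2\int x^{-3/2}F^2+O_\delta\Bigl(\int F'^2\Bigr).
$$
To see this, use $f_h^2\le h\int F'^2$ for the first few $h$. For the remaining $h$, use~\eqref{eq:ch} and the bound $f_h^2\le(1+\delta)F(x)^2+(1+1/\delta)(f_{h+1}-f_h)^2$ on $[h,h+1]$. Since $4\rho<1$ and $\delta$ is arbitrary, \eqref{eq:scale} and~\eqref{eq:ray} give $\lambda\le(e_0+o(1))a^4$.

In particular $1-4\rho=O(a^4)$. Now take $f_h=F(a^2h)$ in~\eqref{eq:ray}, with $F\in C_c^\infty(0,\infty)$. Then $(4\rho)^h\to1$ on the support of $f$, and Riemann sums give $\lambda\ge(e_0-o(1))a^4$. Finally, $\mu(q)=(2+\lambda)^2$ and $4a^4=(q-1)^4/(4\pi^2)$.
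\end{proof}

\section{Length-$3$ patterns in derangement form}\label{sec:arr}

In this section $G_h=G_h(x)$ is taken at $q=0$. An occurrence of $\sigma\in\S_3$ in a word of $\D_n^1$ uses at most one letter $\bar1$, and only as its smallest letter. So the word avoids $\sigma$ exactly when its underlying derangement $\pi$ does and every $\bar1$ lies in an admissible slot of $\pi$. There are $\st_\sigma(\pi)+1$ admissible slots, where $\st_\sigma$ is as follows.
\begin{center}
\begin{tabular}{c|l}
$\sigma$&$\st_\sigma(\pi)$\\\hline
$231$&length of the initial decreasing run\\
$312$&number of direct sum components\\
$213$&number of skew sum components\\
$123$&length of the final decreasing run
\end{tabular}
\end{center}
Let $\Phi_\sigma(x,t):=\sum x^{|\pi|}t^{\st_\sigma(\pi)}$, summed over all $\sigma$-avoiding derangements. Then
\begin{equation}\label{eq:slots}
\sum_{n\ge0}|\D_n^1(\sigma)|x^n=\frac1{1-x}\,\Phi_\sigma\Bigl(x,\frac1{1-x}\Bigr).
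\end{equation}
Define polynomials $r_m(t)$ by $\sum_mr_m(t)x^m=1/(1-txC(x))$. For $\sigma\in\{231,312,213\}$, decomposition into blocks shows that $r_m$ is the distribution of $\st_\sigma$ on the whole of $\S_m(\sigma)$.

\begin{theorem}\label{thm:gf}
We have
\begin{align*}
\Phi_{312}&=\frac{G_0}{t+(1-t)G_0},\\
\Phi_{231}&=\sum_{j\ge0}(tx)^jG_0\cdots G_{j-1}\bigl(1-tx^{j+1}r_j(t)G_j\bigr),\\
\Phi_{213}&=\frac1{1+xC(x)}\Bigl(\frac1{1-txC(x)}-(t-1)xC(x)\sum_{m\ge0}r_m(t)^2x^{2m}\Bigr).
\end{align*}
The series $\Phi_{213}$ and $\Phi_{123}$ are D-finite.
\end{theorem}

\begin{proof}
For $312$, take inverses. The sum indecomposable derangements avoiding $231$ are counted by $1-1/G_0$, which gives the first formula.

For $231$, let $L_h$ count the $231$-avoiding permutations with no letter of displacement $h$, by length and $\st_{231}$. If the first block lies over $\tau$, the initial decreasing run is one longer than that of $\tau$. As in~\eqref{eq:cf},
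$$L_h=1+tx\bigl(L_{h+1}-x^hr_h(t)\bigr)G_h.$$
Iterating gives the formula for $L_0=\Phi_{231}$.

For $213$ we use the centered tunnels of~\cite{eli}. A $213$-avoiding permutation is a skew sum of permutations $1\oplus\tau$ with $\tau$ avoiding $213$. Encode each of these by an up step $\mathsf u$, the path of $\tau$ and a down step $\mathsf d$. Skew components then become returns to the axis.

A letter corresponds to a factorization $A\,\mathsf uD\mathsf d\,A'$ with $D$ a Dyck path. Its position is one more than the number of up steps in $A$, and its value is one more than the number of down steps in $A'$. So it is fixed exactly when $|A|=|A'|$. Deleting the outermost such factor $\mathsf uD\mathsf d$ leaves the path of a derangement, and this operation is reversible. The deletion removes a return exactly when $A$ and $A'$ are Dyck paths. Hence
$$
\frac1{1-txC}=\Phi_{213}+xC\Bigl(\Phi_{213}+(t-1)\sum_mr_m(t)^2x^{2m}\Bigr),
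$$
which is the third formula. D-finite series are closed under sums, products, diagonals and well-defined algebraic substitutions~\cite{li}. The sum over $m$ comes from a diagonal of an algebraic series, so $\Phi_{213}$ is D-finite.

For $123$, reverse the permutation to get $\pi\in\S_n(321)$. Fixed points become letters with $\pi(i)=n+1-i$, of which there are at most two. The weak excedances of $\pi$ form an increasing subsequence, and so do the other letters. Encode $\pi$ by the word $v_1\cdots v_n$ over $\{0,1\}^2$, where the two coordinates of $v_j$ record whether $j$ is the position, respectively the value, of a weak excedance. The resulting words are the Motzkin paths with up step $(1,0)$, down step $(0,1)$ and level steps $(1,1)$ and $(0,0)$, the last being forbidden on the axis.

The statistic becomes the length of the longest prefix in which all first coordinates are $1$. Furthermore, $\pi(i)=j$ holds exactly when the first coordinate of $v_i$ and the second coordinate of $v_j$ have a common value $e$, and $e$ occurs as often among the first coordinates of $v_1\cdots v_i$ as among the second coordinates of $v_1\cdots v_j$.

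By inclusion--exclusion it is enough to count permutations with $0$, $1$ or $2$ distinguished letters satisfying $\pi(i)=n+1-i$. Mark the position and the value of each distinguished letter in the word. Fix the relative order of the marks, including coincidences, and the steps that carry them; there are finitely many choices. With no further condition on the marks, the marked words form an unambiguous context-free language. Their generating function by length, by the statistic, and by the number of steps of each kind in each interval cut out by the marks is therefore algebraic. The required conditions are linear equations in these numbers, and each can be imposed by taking a diagonal. So $\Phi_{123}$ is D-finite.
\end{proof}

We need one more tool. It is a standard consequence of the theory of $G$-functions; compare~\cite{gp}.

\begin{lemma}\label{lem:G}
Let $a_n$ be integers with $\limsup|a_n|^{1/n}=4$ and $4^{-n}a_n=O(n^{-N})$ for every $N$. Then $(a_n)$ is not P-recursive.
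\end{lemma}

\begin{proof}
Otherwise $f=\sum a_nz^n$ is a $G$-function. By the theorem of Andr\'e, Chudnovsky and Katz (see~\cite[Sec.~4.1]{fr}), its minimal differential equation is Fuchsian with rational exponents. Near any point $z_0$ with $|z_0|=1/4$, the function $f$ is thus a finite sum of terms $(z_0-z)^\alpha\log^j(z_0-z)\,g(z)$, with $\alpha$ rational and $g$ holomorphic at $z_0$.

If such a sum is not holomorphic at $z_0$, its leading nonholomorphic term makes some derivative unbounded along the radius. But all derivatives of $f$ are bounded in $|z|<1/4$. So $f$ has no singularity on its circle of convergence, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:prec}]
The sequence $Z_n(1)=C_n$ is P-recursive. The sequence $Z_n(0)$ is not, by Theorem~\ref{thm:main} and Lemma~\ref{lem:G}. Neither is $Z_n(k)$ for $k\ge2$, by Theorem~\ref{thm:super}, because a D-finite function has only finitely many singularities.

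For $321$ and $132$, the generating function of $|\D_n^1(\sigma)|$ is algebraic by~\cite[Thm.~1.3]{fhl}. For $213$ and $123$ it is D-finite by~\eqref{eq:slots} and Theorem~\ref{thm:gf}.

Let $\sigma\in\{231,312\}$. Clearly $|\D_n^1(\sigma)|\ge d_n$. For an upper bound, note that $i$ copies of $\bar1$ can be placed in $j+1$ slots in $\binom{i+j}{i}\le(7/2)^i(7/5)^j$ ways. Since $49/25<2=4/C(1/4)$, we have $r_m(49/25)=O(4^m)$. The Cauchy--Schwarz inequality and Theorem~\ref{thm:main} now give, for some $c>0$,
\begin{align*}
|\D_n^1(\sigma)|&\le\sum_{m=0}^n(7/2)^{n-m}\sqrt{d_m\,r_m(49/25)}\\
&=O\Bigl(4^n\sum_{m=0}^n(7/8)^{n-m}\sqrt{4^{-m}d_m}\Bigr)=O\bigl(4^ne^{-cn^{1/7}}\bigr).
\end{align*}
Thus $|\D_n^1(\sigma)|=4^n\exp(-\Theta(n^{1/7}))$, and Lemma~\ref{lem:G} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bs} N. Blitvi\'c and E. Steingr\'imsson, Permutations, moments, measures, Trans. Amer. Math. Soc. 374 (2021); arXiv:2001.00280.
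\bibitem{cp} A. Chelikavada and H. Panzo, Limit theorems for fixed point biased permutations avoiding a pattern of length three, Discrete Math. Theor. Comput. Sci. 28:2 (2026); arXiv:2311.04623.
\bibitem{eli} S. Elizalde, Multiple pattern avoidance with respect to fixed points and excedances, Electron. J. Combin. 11 (2004), \#R51.
\bibitem{fr} S. Fischler and T. Rivoal, On the values of $G$-functions, Comment. Math. Helv. 89 (2014), 313--341.
\bibitem{fs} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.
\bibitem{fhl} S. Fu, G.-N. Han and Z. Lin, $k$-arrangements, statistics and patterns, arXiv:2005.06354.
\bibitem{gp} S. Garrabrant and I. Pak, Words in linear groups, random walks, automata and P-recursiveness, J. Comb. Algebra 1 (2017), 127--144.
\bibitem{hrs} C. Hoffman, D. Rizzolo and E. Slivken, Pattern-avoiding permutations and Brownian excursion, Part II: Fixed points, Probab. Theory Related Fields 169 (2017), 377--424.
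\bibitem{kls} Y. Kreimer, Y. Last and B. Simon, Monotone Jacobi parameters and non-Szeg\H{o} weights, J. Approx. Theory 157 (2009), 144--171.
\bibitem{li} L. Lipshitz, D-finite power series, J. Algebra 122 (1989), 353--373.
\bibitem{lu} M. Lukic, Spectral edge behavior for eventually monotone Jacobi and Verblunsky coefficients, arXiv:1705.09461.
\bibitem{mp} S. Miner and I. Pak, The shape of random pattern-avoiding permutations, Adv. in Appl. Math. 55 (2014), 86--130.
\bibitem{oeis} OEIS Foundation, The On-Line Encyclopedia of Integer Sequences, \texttt{https://oeis.org}.
\bibitem{ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{rsz} A. Robertson, D. Saracino and D. Zeilberger, Refined restricted permutations, Ann. Comb. 6 (2002), 427--444.
\bibitem{va} V. Vatter, An assortment of problems in permutation patterns: unimodality, equivalence, derangements, and sorting, Discrete Math. Theor. Comput. Sci. 28:1 (2026); arXiv:2602.16355.
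\bibitem{ya} D. R. Yafaev, Spectral analysis of Jacobi operators and asymptotic behavior of orthogonal polynomials, arXiv:2202.02087.
\end{thebibliography}

\end{document}
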